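# Divisorial families of rational curves and the double curve of a surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short derivation of the numbers of rational curves of degree $d$, incident to general points and lines, that have a node in $\mathbb P^3$, or a tacnode or a triple point in $\mathbb P^2$. The first comes from a self-intersection number, and the other two from the degrees of two line bundles on one curve. Polynomial interpolation shows that every curve counts once. Two formulas in Ran's preprint are corrected along the way.

---

Rational curves acquire a node in space, or a cusp, tacnode or triple point in the plane, in codimension one. The degrees of these divisors have been found by several methods. The plane numbers follow from the relations of Diaz and Harris on the Severi variety [DH1], as Vakil explains in [V]. Katz, Qin and Ruan [KQR] counted triple points using Kleiman's triple-point formula and the Picard group of the space of stable maps. Zinger [Z] counted nodal space curves through genus-one symplectic invariants. Ran [R] treated the space node, the tacnode and the triple point together, by residual intersection on blown-up fibre squares and cubes of a one-parameter family $X/B$.

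Here we obtain Ran's three numbers by calculating on the surface $X$ itself. The main step is to wedge the tangent vectors of the two branches at a moving node. The zeros of this wedge count the tacnodes, and the triple points then follow by differentiating the equation of the double curve. We need no blow-up, residual intersection or triple-point formula. We also avoid the local structure of the Severi variety and the deformation theory of curve singularities [DH2].

Theorem 3 below is exactly Theorem 5 of [R]. Theorems 1 and 2 replace formulas (14) and (18) of [R], which are false as printed (see the final Check). These remarks concern the arXiv text; we have not compared the longer journal version.

The numbers are not new, and neither are the tools. The map $X\to B\times\mathbb P^2$ is used in [KQR]. The self-intersection identity goes back to Severi and Whitney, and the adjunction calculus for a double curve is classical. To our recollection [DH1], which we quote through [V] and from memory, also uses this curve and counts cusps as we do. Our interpolation argument is an algebraic form of Thom–Mather multijet transversality.

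We first construct the family, working over $\mathbb C$. Let $n=2$ or $3$, and let $A_1,\dots,A_k\subset\mathbb P^n$ be general linear spaces of codimensions $2\le a_i\le n$, with
$$\sum(a_i-1)=(n+1)d+n-4 .$$
We quote two foundational facts.

* **Stable maps** [FP]. The space $M=\overline M_{0,k}(\mathbb P^n,d)$ is projective of pure dimension $(n+1)d+n-3+k$. Maps whose source has $j$ nodes occur in codimension $j$. The automorphism-free locus is smooth and carries a universal family, and there the smoothing parameters of the nodes are part of a coordinate system.
* **Kleiman's theorem** [K]. Let $V$ be homogeneous under a connected algebraic group, $Z\subset V$ a smooth subvariety, and $W\to V$ a morphism of varieties. The scheme-theoretic preimage of a general translate of $Z$ is empty or has the same codimension as $Z$. It is smooth if $W$ is.

Let $B\subset M$ be the preimage of $\prod A_i\subset(\mathbb P^n)^k$ under evaluation. It has dimension one and misses any preassigned locus of codimension two. Write $\pi:X\to B$ and $f:X\to\mathbb P^n$ for the family over it, and put
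$$\varphi=(\pi,f):X\to Y=B\times\mathbb P^n .$$
Let $t$ be a local coordinate on $B$. For $n=2$ we use local coordinates $(t,x,y)$ on $Y$. Near a point where all branches of a member are smooth, we write the sheets of $\varphi(X)$ as graphs $y=y_i(x,t)$ and set $h_{ij}=y_i-y_j$.

**Theorem 0.**

(i) *$B$ and $X$ are smooth. Every fibre has at most two components and is mapped birationally onto its image.*

(ii) *If $n=3$, then $\varphi$ is an immersion. Its only multiple points are transverse double points, at most one over each point of $B$.*

(iii) *If $n=2$, the singular points of each member are nodes, with at most one exception, which is one of the following.*

* *An ordinary cusp: in suitable coordinates $(x,y)=(u^2,\,u\,h(u^2,t))$, where $h=0$ and $h_xh_t\ne0$ at the origin.*
* *An ordinary tacnode: $h=h_{12}$ satisfies $h=h_x=0$ and $h_th_{xx}\ne0$ at the point.*
* *An ordinary triple point, at which the curves $h_{ij}=0$ in the $(x,t)$-plane are smooth and pairwise transverse.*

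(iv) *Reducible fibres are embedded if $n=3$, and immersed with nodal image if $n=2$.*

(v) *Each irreducible rational curve of degree $d$ meeting the $A_i$ that is singular ($n=3$), or has a singularity other than a node ($n=2$), is the image of exactly one fibre.*

*Proof.* (i) Sources with two or more nodes occur in codimension two. A contracted component would therefore carry two marked points, but the $A_i$ are disjoint. If a fibre were not mapped birationally, its reduced image would give a stable map of lower degree meeting all the $A_i$, which is impossible by dimension. So there are no automorphisms. By Kleiman's theorem $B$ is smooth and transverse to the boundary. Hence $X$ is smooth, with $t=uv$ at the node of a fibre.

We next prove (ii) and (iii) for irreducible fibres; the others are covered by (iv). Let $U$ be the variety of degree-$d$ maps $g:\mathbb P^1\to\mathbb P^n$ birational onto their images. Consider a coordinate-independent condition on $g$ and $r$ distinct points $u_1,\dots,u_r$, given by $c$ equations with independent differentials. Its solutions, with $k$ marked points added and taken modulo $\operatorname{Aut}\mathbb P^1$, form a smooth variety. Kleiman's theorem gives:

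> $(*)$ For $g=f(\cdot,t)$, the system in the unknowns $t,u_1,\dots,u_r$ has no solution if $c>r+1$. If $c=r+1$, every solution has nonzero Jacobian.

In an affine chart $g=(P_1/P_0,\dots,P_n/P_0)$. By varying the numerators we can prescribe the jets of $g$ along any divisor of degree $\ell\le d+1$. So independent equations on such jets remain independent on $U$.

This applies to all the systems below. Here $g_j=g(u_j)$, primes are derivatives, and an equation $v\wedge v'=0$ is considered only where $v\ne0$. The bound $\ell\le d+1$ holds whenever there is a solution, because a singular irreducible curve has $d\ge3$, and one with a triple point has $d\geq4$.

| $n$ | system | $r$ | $c$ | $\ell$ |
|---|---|---|---|---|
| 3 | (a) $g_1=g_2$ | 2 | 3 | 2 |
| 3 | $g_1'=0$ | 1 | 3 | 2 |
| 3 | $g_1=g_2=g_3$ | 3 | 6 | 3 |
| 3 | $g_1=g_2,\ g_3=g_4$ | 4 | 6 | 4 |
| 2 | (b) $g_1'=0$ | 1 | 2 | 2 |
| 2 | (c) $g_1=g_2,\ g_1'\wedge g_2'=0$ | 2 | 3 | 4 |
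| 2 | (d) $g_1=g_2=g_3$ | 3 | 4 | 3 |
| 2 | $g_1'=0,\ g_1=g_2$ | 2 | 4 | 3 |
| 2 | $g_1'=0,\ g_1''\wedge g_1'''=0$ | 1 | 3 | 4 |
| 2 | $g_1=g_2=g_3,\ g_1'\wedge g_2'=0$ | 3 | 5 | 5 |
| 2 | $g_1=g_2=g_3=g_4$ | 4 | 6 | 4 |

By $(*)$, only the lettered systems have solutions in our family, and their Jacobians are nonzero. For (a) this says that $f_u(u_1)$, $f_u(u_2)$ and $f_t(u_1)-f_t(u_2)$ are independent. So the node is ordinary and the two sheets of $\varphi(X)$ are transverse, proving (ii).

System (c) reduces to $h=h_x=0$, with Jacobian $-h_th_{xx}$. System (d) reduces to $h_{12}=h_{13}=0$, and $h_{23}=h_{13}-h_{12}$. This gives the last two cases of (iii).

For (b) the Jacobian is $f_{uu}\wedge f_{ut}$. Thus $f_{uu}\neq0$, and by the table the point is an ordinary cusp lying on no other branch. The Morse lemma with a parameter lets us take $x=u^2$. Write $y=e(u^2,t)+u\,h(u^2,t)$ and replace $y$ by $y-e(x,t)$. Then $h_x\ne0$ because the cusp is ordinary, and the Jacobian is $2h_t$.

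To exclude two exceptional points $p\ne q$ on one member, impose two of the systems (b), (c), (d) together, possibly of the same type, with any tacnode ordinary. Then $c=r+2$, so we need only check independence. Sliding the two preimages of a tacnode along the common tangent changes its tangency equation to first order, since $h_{xx}\ne0$, and changes no other equation. So tangency equations cannot occur in a linear relation among the differentials. The other equations involve only jets along $g^{-1}(p)+g^{-1}(q)$. This divisor has degree at most $d$, by Bézout's theorem for the line $pq$, so they are independent.

(iv) It suffices to show that the stated property is dense among maps with two nonconstant components, since it then fails only in codimension two in $M$. Every system in the table has $c>r$, so a general map $\mathbb P^1\to\mathbb P^n$ of any degree is an embedding ($n=3$) or a nodal immersion ($n=2$). Perturb the two components to such maps, joined at a point $p$ that is smooth on both images. Then move one by a general projectivity fixing $p$. These projectivities are transitive on $\mathbb P^n\setminus\{p\}$ and on the directions at $p$. So the tangents at $p$ become distinct. By Kleiman's theorem the images otherwise meet transversely at smooth points ($n=2$), or not at all ($n=3$).

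(v) Such curves form a family of dimension at most $\sum(a_i-1)$. For a fixed curve, the tuples $(A_i)$ meeting it form an irreducible variety of codimension $\sum(a_i-1)$. Those in which some $A_i$ meets it twice, or at a singular point, have larger codimension. So this does not happen for general $(A_i)$, and the curve determines its marked points. ∎

The answers will be expressed through a few intersection numbers on $X$, for which we keep the notation of [R]. Everything is additive over the components of $B$, so we argue as if $B$ were connected. Let $H$ be the hyperplane class, $F$ the class of a fibre over $B$, and
$$L=f^*H,\qquad K=K_X-\pi^*K_B,\qquad\text{so that}\quad L.F=d,\quad K.F=-2 .$$
Let $s_i$ be the $i$-th marked section, $m_i=-s_i^2$, and $R_i$ the sum of the fibre components missing $s_i$. Let $\delta=N_d^{\rm red}$ be the number of reducible fibres. If $N_d(\cdots)$ denotes the number of rational curves meeting general linear spaces of the listed codimensions, then
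$$L^2=N_d(2,a.),\qquad L.s_i=N_d(\dots,a_i+1,\dots),$$
the latter being $0$ if $a_i=n$. For $n=2$ we write $N_d$, $m_d$, $R$ for $L^2$, $m_i$, $R_i$.

A divisor of degree zero on all fibre components is numerically a multiple of $F$, and intersecting with $s_i$ determines the multiple. Since $K.s_i=m_i$ by adjunction, this gives
$$K\equiv-2s_i+R_i-m_iF,\qquad L\equiv ds_i-\sum_{C\subset R_i}(L.C)\,C+(L.s_i+dm_i)F .$$
Hence
$$K^2=-\delta,\qquad L.K=L.R_i-2L.s_i-dm_i,\qquad L^2+d\,L.K=\sum d_1d_2. \tag{1}$$
The last sum runs over the reducible fibres, whose components have degrees $d_1,d_2$ (cf. [P], [R]).

These fibres are counted in the usual way, by distributing the conditions between the two components. For $n=2$, each ordered pair $(d_1,d_2)$ contributes $\frac12\binom{3d-2}{3d_1-1}d_1d_2N_{d_1}N_{d_2}$. For $n=3$, it contributes $\sum_I d_1N_{d_1}(a_I)N_{d_2}(2,a_{I^c})$, summed over the sets $I$ with $\sum_{i\in I}(a_i-1)=4d_1$. So $L^2$, $L.K$ and $\delta$ are all determined by the ordinary counts of rational curves.

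We also need the class of the surface $S=\varphi(X)$. Intersecting it with $FH$ and with $H^2$ shows that
$$S\equiv dH^{n-1}+(L^2)\,FH^{n-2}. \tag{2}$$

Now take $n=3$. Let $N_d^\times(a.)$ be the number of irreducible one-nodal rational curves of degree $d$ meeting the $A_i$.

**Theorem 1.** *For every $i$,*
$$\begin{aligned}N_d^\times(a.)&=(d-3)L^2-2L.K+\delta\\ &=(d-3)N_d(2,a.)+4N_d(\dots,a_i+1,\dots)+2dm_i-2L.R_i+N_d^{\rm red}.\end{aligned}$$

*Proof.* By Theorem 0, $\varphi$ immerses $X$ in the fourfold $Y$ with $N_d^\times$ transverse double points. Let $\nu$ be its normal bundle. Displace $\varphi$ along a small general $C^\infty$ section of $\nu$. The result meets $S$ at the zeros of the section, and twice, positively, near each double point. By (2),
$$2dL^2=S^2=c_2(\nu)+2N_d^\times .$$
The Euler characteristic of $X$ is $2e(B)+\delta=K.\pi^*K_B+\delta$, so $c(T_X)=(1-\pi^*K_B)(1-K+\delta)$, with $\delta$ placed in top degree. Therefore
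$$c(\nu)=\frac{(1+L)^4}{1-K+\delta},\qquad c_2(\nu)=6L^2+4L.K+K^2-\delta .$$
Now substitute (1). ∎

From here on $n=2$. Let $\kappa_d$, $N_d^{\rm tac}$ and $N_d^{\rm tri}$ be the numbers of irreducible rational curves of degree $d$ through the $3d-2$ points having a cusp, a tacnode and a triple point, respectively.

**Theorem 2.** *We have*
$$N_d^{\rm tac}=(3d-11)N_d+(d-9)(L.R-dm_d)+4N_d^{\rm red}.$$

*Proof.* The derivative of $f$ along the fibres is a section $f'$ of $f^*T_{\mathbb P^2}\otimes\mathcal O(K)$. It vanishes only at the cusps and at the nodes of fibres. The zeros at cusps are simple because $h_t\neq0$. At a node $t=uv$ we have $f'=uf_u-vf_v$ with $f_u,f_v$ independent, so this zero is simple too. Taking $c_2$ gives $\kappa_d+\delta=3L^2+3L.K+K^2$, that is,
$$\kappa_d=3N_d+3L.K-2\delta. \tag{3}$$

Let $D\subset X$ be the double curve: the closure of the set of points sharing their image under $\varphi$ with another point. By Theorem 0 it misses the nodes of fibres. Its reduced equation is $\prod_{j\ne i}h_{ij}$ on the sheet $y=y_i$, and $h(u^2,t)$ at a cusp.

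If $G$ is a local equation of $S$, the Poincaré residues $dt\wedge dx/G_y$ define a rational section of $\mathcal O(K_X-\varphi^*(K_Y+S))$. Away from finitely many points we may take $G=\prod(y-y_j)$. On the $i$-th sheet $(t,x)$ are coordinates and $G_y=\prod_{j\ne i}h_{ij}$. So this section has divisor $-D$, and (2) gives
$$D\equiv(d-3)L-K+N_dF. \tag{4}$$
In particular,
$$D.L=(2d-3)N_d-L.K,\qquad D.K=(d-3)L.K+\delta-2N_d,\qquad D.F=(d-1)(d-2). \tag{5}$$

Exchanging the two preimages of a node extends to an involution $\iota$ of the normalization $\tilde D$, with $f\circ\iota=f$. So on $\tilde D$ we can form
$$w=f'\wedge\iota^*f',$$
a section of $\mathcal O(K+\iota^*K+3L)$. This bundle has degree $D.(2K+3L)$.

On a branch $h_{ij}=0$ we have $w=\pm\partial_xh_{ij}$, which is nonzero at nodes and triple points. Over a tacnode there are two points of $\tilde D$. At each, $x$ is a parameter and $t=O(x^2)$, so $w$ has a simple zero. Over a cusp there is one point, with parameter $u$ and $\iota(u)=-u$. There, up to a unit,
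$$w=(2u,\,2u^2h_x)\wedge(-2u,\,2u^2h_x)=8u^3h_x .$$
Consequently
$$2N_d^{\rm tac}+3\kappa_d=D.(2K+3L)=(6d-13)N_d+(2d-9)L.K+2\delta .$$
By (3), $N_d^{\rm tac}=(3d-11)N_d+(d-9)L.K+4\delta$. By (1), $L.K=L.R-dm_d$. ∎

The triple points are found on the same curve. Differentiating the equation of $D$ along the fibres and restricting to $D$ gives a section $\psi$ of $\mathcal O_D(D+K)$, which we pull back to $\tilde D$. On the branch $h_{ij}=0$ of the $i$-th sheet,
$$\psi=\partial_xh_{ij}\prod_{l\ne i,j}h_{il}.$$
This is nonzero at a node. It has a simple zero at each of the two points over a tacnode, as before. It also has a simple zero at each of the six points $(i,j)$ over a triple point, because $h_{il}=0$ is transverse to $h_{ij}=0$. At a cusp, $\psi=2uh_x$ has a simple zero. By (4) and (5),
$$\kappa_d+2N_d^{\rm tac}+6N_d^{\rm tri}=D.(D+K)=(3d^2-12d+11)N_d-(d-3)L.K .$$
Substituting (3) and Theorem 2 proves

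**Theorem 3.** *We have*
$$6N_d^{\rm tri}=(3d^2-18d+30)N_d+(3d-18)(dm_d-L.R)-6N_d^{\rm red}.$$

*Check.* In the plane the formulas give:

| $d$ | $N_d$ | $L.K$ | $\delta$ | $\kappa_d$ | $N_d^{\rm tac}$ | $N_d^{\rm tri}$ |
|---|---|---|---|---|---|---|
| 3 | 12 | 24 | 42 | 24 | 0 | 0 |
| 4 | 620 | 1564 | 2124 | 2304 | 1296 | 60 |

The last entry is Zeuthen's number, quoted in [R]. For space quartics meeting five points and five lines, $(L^2,L.K,\delta)=(4000,4700,7200)$. Theorem 1 gives $1800$, in agreement with [Z].

Two cases where the answer must be zero show why [R] needs correction. For lines meeting three lines in $\mathbb P^3$, the surface $X$ is a quadric, with $L^2=2$, $L.s_i=1$ and $m_i=\delta=0$. Theorem 1 gives $0$, whereas (14) of [R] gives $-5$. For plane cubics, $m_3=10$ and $L.R=54$. Theorem 2 gives $0$, whereas (18) of [R] gives $1016$.
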